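# A short proof of quantitative multiple mixing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund, Einsiedler and Gorodnik proved that actions of semisimple Lie groups with strong spectral gap are exponentially mixing of all orders, uniformly over invariant couplings. We deduce this from the decay of matrix coefficients in about a page. The same argument proves their $S$-algebraic theorems. A further elementary argument proves their adelic theorem without the effective equidistribution theorem of Einsiedler, Margulis and Venkatesh.

## 1. Introduction

### The theorem

Let $G$ be a connected semisimple Lie group with finite centre, with Lie algebra $\mathfrak g$ and a left-invariant Riemannian metric $\rho$. Let $G$ act on a probability space $(X,m)$, preserving $m$. The action has *strong spectral gap* if the representation of each noncompact simple factor on $L^2_0(X)$ is isolated from the trivial representation. Functions are real-valued; the complex case follows by multilinearity.

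Let $\mathcal A$ be the algebra of $\phi\in L^\infty(X)$ for which $g\mapsto g\phi$ is a smooth map $G\to L^\infty(X)$. For a fixed integer $\ell\ge1$, put
$$\|\phi\|=\max\{\|Y_1\cdots Y_r\phi\|_\infty:\ 0\le r\le \ell,\ Y_i\in\mathfrak g,\ |Y_i|\le1\}.$$

A *joining*, or invariant coupling, is a probability measure $\xi$ on $X^k$ that is invariant under the diagonal action of $G$ and has all marginals equal to $m$. Given $\xi$ and $g_1,\dots,g_k\in G$, write
$$\Delta(\phi_1,\dots,\phi_k)=\xi(g_1\phi_1\otimes\cdots\otimes g_k\phi_k)-m(\phi_1)\cdots m(\phi_k).$$
For the diagonal joining, the first term is the correlation $m\big(\prod_j g_j\phi_j\big)$.

**Theorem 1.** *Suppose the action has strong spectral gap. There is an $\ell$ such that for every $k\ge2$ there is $\delta>0$ with*
$$|\Delta(\phi_1,\dots,\phi_k)|\ll_k \exp\Big(-\delta\min_{i\ne j}\rho(g_i,g_j)\Big)\prod_j\|\phi_j\|$$
*for all joinings $\xi$, all $g_j\in G$ and all $\phi_j\in\mathcal A$.*

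Björklund, Einsiedler and Gorodnik [BEG] take $X=\Gamma\backslash L$, where $\Gamma$ is a lattice in a Lie group $L\supset G$. They use test functions in $C_c^\infty(X)\subset\mathcal A$ and the weighted Sobolev norms $\mathcal S_d$ of [EMV]. Sobolev embedding gives $\|\phi\|\ll_d\mathcal S_d(\phi)$ for all large $d$. Thus Theorem 1 contains their main theorem, [BEG, Theorem 1.1], and its uniform version, [BEG, Theorem 1.2].

### Previous work

Marcus [Ma] proved mixing of all orders for horocycle flows. Mozes [Mo] proved it for mixing actions of semisimple groups, and Gorodnik, Takloo-Bighash and Tschinkel [GTT] for adele groups. These results have no rates.

Konstantoulas [Ko] obtained estimates along Cartan subgroups. Wang [Wa] recently used fractional cohomological equations to obtain explicit rates along split Cartan and other partially hyperbolic abelian subgroups. Those rates are better than ours where they apply, but they do not cover arbitrary tuples in $G$.

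For arbitrary tuples, the only proof I know is that of [BEG], of which Gorodnik [Go] gives an expository account.

### What is new

The proof in [BEG] uses a unipotent flow that moves the $k$ coordinates at different speeds. It requires every coordinate either to mix or to stay almost fixed. It therefore finds a gap between the speeds by pigeonholing and splits the coordinates into two blocks. It then proves growth, mixing and continuity estimates on the tensor algebras of the blocks, and combines them through a general inequality for Wasserstein distances.

Our observation is that **no gap is needed**. Give the fastest function mean zero, and remove only the slowest function by Cauchy–Schwarz. Induction turns what remains into a product of two-point correlations. The fastest factor decays and all the others are at most $1$, so the intermediate speeds do not matter.

This eliminates the pigeonhole argument, the tensor norms, the mixing estimate on product spaces and the coupling inequality. No derivatives are lost during the induction. **Sections 2 and 3 are the entire proof of Theorem 1.**

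The choice of a unipotent flow and the idea of averaging along it come from [Mo] and [BEG]. Centring a function before applying Cauchy–Schwarz is standard in van der Corput arguments; compare [Ma].

Sections 4 and 5 recover the other mixing theorems of [BEG]. In the adelic case, [BEG] uses the main theorem of [EMV], a classification of intermediate subgroups and volume estimates. We replace all three by a moment estimate showing that almost pairwise independent joinings are almost independent (Theorem 4). In every case, the only mixing result we quote is of order two.

## 2. Standard facts

Theorem 1 is trivial for compact $G$, so assume that $G$ is noncompact. Implied constants may depend on the action and on $k$.

Let $n=\dim G$. Give $\mathfrak g$ the Euclidean norm defined by the Killing form and a Cartan involution, and let $|g|$ be the operator norm of $\operatorname{Ad}g$. If $g=c_1e^Hc_2$ is a Cartan decomposition, then $|g|=\max_\alpha e^{\alpha(H)}$, where $\alpha$ runs over the restricted roots. Hence
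$$|g|=|g^{-1}|\ge1,\qquad 1+\log|g|\asymp1+\rho(g,e).$$

We use three elementary facts.

**(F1)** We have $\|1\|=1$, $\|\phi\|_\infty\le\|\phi\|$, and
$$\|\phi\psi\|\ll\|\phi\|\|\psi\|,\qquad \|g\phi\|\ll|g|^\ell\|\phi\|,\qquad \|e^Z\phi-\phi\|_\infty\ll|Z|\,\|\phi\|.$$
These follow from the product rule, the chain rule and the mean value inequality.

**(F2)** If $Z\in\mathfrak g$ is nilpotent, then $|Z|^{1/n}\ll|e^Z|\ll(1+|Z|)^n$. Indeed, $\operatorname{ad}$ is injective, and the series for $\exp$ and $\log$ express each of $\operatorname{ad}Z$ and $\operatorname{Ad}e^Z$ as a fixed polynomial of degree at most $n$ in the other.

**(F3)** For every $g$ there is a nilpotent $Y\ne0$ with $|\operatorname{Ad}(g)Y|\gg|g|\,|Y|$. Apply $\operatorname{Ad}(c_2^{-1})$ to a root vector for a root maximizing $\alpha(H)$.

The spectral gap enters only through the classical decay of matrix coefficients [KS, Corollary 3.2], which is also the starting point of [BEG]. It gives $\kappa>0$ and $\ell$ such that the matrix coefficient of two smooth vectors in $L^2_0(X)$ is $O(|g|^{-\kappa})$ times the product of their $L^2$ Sobolev norms of order $\ell$ along $G$. In particular,
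$$|m(\phi\cdot g\psi)-m(\phi)m(\psi)|\ll|g|^{-\kappa}\|\phi\|\|\psi\|\qquad(\phi,\psi\in\mathcal A).\tag{D}$$

Put $a=n\ell$ and $b=\min(\kappa/n,1/2)$.

## 3. Proof of Theorem 1

Fix $\xi$ and $g_1,\dots,g_k$, and put
$$R=\min_{i\ne j}|g_i^{-1}g_j|,\qquad Q=\max_{i\ne j}|g_i^{-1}g_j|.$$
Let $E_r$ be the supremum of $|\Delta(\phi_1,\dots,\phi_k)|$ over tuples with all $\|\phi_j\|\le1$ and at most $r$ entries different from the constant $1$. Then $0=E_1\le E_2\le\dots\le E_k\le2$.

**Lemma 2.** *For $k\ge2$ and every $T\ge1$,*
$$E_k\ll T^{-b/2}+T/Q+(T^{ak}E_{k-1})^{1/2}.$$

*Proof.* Renumber so that $Q=|g_1^{-1}g_k|$, and take $Y$ from (F3) for $g_1^{-1}g_k$. Put $Z=\operatorname{Ad}(g_k)Y$ and $Z_j=\operatorname{Ad}(g_j^{-1})Z$. Then $e^{tZ}g_j=g_je^{tZ_j}$ and $|Z_1|\gg Q|Z_k|$. After permuting the first $k-1$ indices and rescaling $Z$, we have
$$|Z_1|=\max_{j<k}|Z_j|=1,\qquad |Z_k|\ll1/Q.$$

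Let $\|\phi_j\|\le1$ for all $j$. Write $\phi_1=m(\phi_1)+2\phi_1'$, so that $m(\phi_1')=0$ and $\|\phi_1'\|\le1$. The constant part contributes at most $E_{k-1}\ll E_{k-1}^{1/2}$ to $|\Delta|$. We may therefore assume that $m(\phi_1)=0$.

Put $\Phi_t=\bigotimes_{j<k}g_je^{tZ_j}\phi_j$, viewed also as a function on $X^k$. For $|t|\le T$, invariance of $\xi$ under $e^{tZ}$ and (F1) give
$$\Delta=\xi(\Phi_t\otimes g_ke^{tZ_k}\phi_k)=\xi(\Phi_t\otimes g_k\phi_k)+O(T/Q).$$
Average over $t$ and apply Cauchy–Schwarz. With $\mathbb E_{s,t}$ denoting the average over $|s|,|t|\le T$, we get
$$|\Delta|\le\big(\mathbb E_{s,t}\,\xi(\Phi_s\Phi_t)\big)^{1/2}+O(T/Q).\tag{1}$$

By invariance again, $\xi(\Phi_s\Phi_t)=\xi(\Phi_0\Phi_{t-s})$. Moreover,
$$\Phi_0\Phi_{t-s}=\bigotimes_{j<k}g_j\psi_j,\qquad\text{where }\ \psi_j=\phi_j\cdot e^{(t-s)Z_j}\phi_j.$$
There are only $k-1$ factors, and $\|\psi_j\|\ll T^a$ by (F1) and (F2). Hence
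$$\xi(\Phi_s\Phi_t)=\prod_{j<k}m(\psi_j)+O(T^{ak}E_{k-1}).$$
Every $|m(\psi_j)|$ is at most $1$. Since $m(\phi_1)=0$ and $|Z_1|=1$, (D) and (F2) give $|m(\psi_1)|\ll|t-s|^{-b}$. Finally, $\mathbb E_{s,t}|t-s|^{-b}\ll T^{-b}$. Substituting in (1) proves the lemma. ∎

We now prove by induction that
$$E_k\ll R^{-\delta_k},\qquad\text{where }\ \delta_1=1,\quad \delta_k=\frac{b\,\delta_{k-1}}{2(ak+b)}.\tag{2}$$
We have $E_{k-1}\ll R^{-\delta_{k-1}}$. For $k=2$ this holds because $E_1=0$, and for $k>2$ it is the induction hypothesis applied to the marginals of $\xi$.

Take $T=R^{\delta_{k-1}/(ak+b)}$. Then $T^{ak}E_{k-1}\ll T^{-b}$ and $T/Q\le T/R\le T^{-b}$. Lemma 2 gives $E_k\ll T^{-b/2}$, which is (2).

Since $\min_{i\ne j}\rho(g_i,g_j)\ll1+\log R$, Theorem 1 follows. ∎

## 4. $S$-algebraic groups

Let $\mathbf G$ be a simply connected, absolutely simple matrix group over a number field $F$. Let $S$ be a finite set of places, and put
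$$G_v=\mathbf G(F_v),\qquad G=\prod_{v\in S}G_v,\qquad \operatorname{ht}(g)=\prod_v\|g_v\|_v,$$
where the $\|\cdot\|_v$ are fixed matrix norms.

Let $G$ act continuously on a locally compact Hausdorff space $X$, preserving a Borel probability measure $m$. For a compact open subgroup $U$ of the non-archimedean part of $G$, let $C_c^\infty(X)^U$ consist of the $U$-invariant functions in $C_c(X)$ that are smooth along the archimedean factors.

Let $\mathcal S$ be a norm on these test functions. Assume that, up to constants depending on $U$, it dominates the supremum norm and the Lipschitz constant along each archimedean factor. These are conditions N1 and N2 of [BEG], so the next theorem contains [BEG, Theorems 1.4 and 1.5].

**Theorem 3.** *Suppose that for some $\eta>0$, every $U$ and all $\phi,\psi\in C_c^\infty(X)^U$,*
$$|m(\phi\cdot g\psi)-m(\phi)m(\psi)|\ll_U\operatorname{ht}(g)^{-\eta}\mathcal S(\phi)\mathcal S(\psi).$$
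*Then for every $k\ge2$ there is $\delta=\delta(G,k,\eta)>0$ such that*
$$|\Delta(\phi_1,\dots,\phi_k)|\ll_{U,k}\Big(\min_{i\ne j}\operatorname{ht}(g_i^{-1}g_j)\Big)^{-\delta}\prod_j\mathcal S(\phi_j)$$
*for all joinings, all $g_j\in G$ and all $\phi_j\in C_c^\infty(X)^U$.*

*Proof.* We may assume that $G$ is noncompact. We check (F1)–(F3) and (D), using only nilpotent elements that lie in a single $\operatorname{Lie}(G_v)$.

Put $|g|=\max_v\|\operatorname{Ad}g_v\|$, and let $[\,\cdot\,]$ be the maximum over $v$ of the matrix operator norms. The Cartan decomposition [Ti] gives $G_v=C_vA_vC_v$, with $C_v$ compact and $A_v$ a maximal split torus. This gives (F3) as before, and the proof of (F2) is unchanged. The weights of $A_v$ are rational combinations of its roots, and $|g|\ll[g][g^{-1}]$. It follows that each of $|g|$, $[g]$, $[g^{-1}]$ and $\operatorname{ht}(g)$ is at most a constant times a power of each of the others.

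Now let $\mathcal A$ be the algebra on which the Lipschitz norm
$$\|\phi\|=\|\phi\|_\infty+\sup_{h\ne1}\frac{\|h\phi-\phi\|_\infty}{[h-1]}$$
is finite. We have $[g^{-1}hg-1]\le[g^{-1}][g][h-1]$, and $[e^Z-1]\ll|Z|$ for nilpotent $Z$ with $|Z|\le1$. So (F1) holds for some $\ell$. Also $\|\phi\|\ll_U\mathcal S(\phi)$ on $C_c^\infty(X)^U$, because the non-archimedean part of $h$ lies in $U$ when $[h-1]$ is small.

Estimate (D) follows by the usual smoothing argument. It suffices to treat $g\in G_v$, since translation by the other factors preserves Lipschitz constants along $G_v$. We work with the $\sigma$-algebra generated by $C_c(X)$, so that the centred test functions are dense in $L^2_0(X)$. By hypothesis, their matrix coefficients lie in $L^q(G_v)$ for some finite $q=q(G,\eta)$.

For a representation with this property, the theorem of Cowling, Haagerup and Howe [CHH] and the decay of the Harish-Chandra function give $\kappa'>0$ such that
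$$|\langle gu,w\rangle|\ll|g|^{-\kappa'}\big(\dim\langle Ku\rangle\dim\langle Kw\rangle\big)^{1/2}\|u\|_2\|w\|_2.$$
Here $K$ is a good maximal compact subgroup of $G_v$, and $u,w\in L^2_0(X)$ are $K$-finite.

Consider a centred function whose supremum norm and Lipschitz constant along $G_v$ are $O(1)$. For $0<\varepsilon\le1$, it is within $O(\varepsilon)$ in $L^2_0$ of a vector $u$ with $\dim\langle Ku\rangle\ll\varepsilon^{-C}$. For finite $v$, average over $\{h\in K:[h-1]\le\varepsilon\}$ when $\varepsilon$ is small, and take $u=0$ otherwise. For archimedean $v$, project to the $K$-types with Laplace eigenvalue at most $\varepsilon^{-2}$. Correlations of two such functions are therefore $O(\varepsilon+\varepsilon^{-C}|g|^{-\kappa'})$. Taking $\varepsilon=|g|^{-\kappa'/(C+1)}$ gives (D).

Section 3 now applies. When $Z$ lies at a place above $p$, the parameter $t$ ranges over $\mathbb Q_p$, and rescaling gives $|Z_1|\asymp1$ in place of $|Z_1|=1$. Nothing else changes. ∎

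## 5. Pairwise independence and adele groups

Return to the notation of Sections 2 and 3, with $G$ a noncompact Lie group. Assume now that $X=\Gamma\backslash G$ for a lattice $\Gamma$, with $(g\phi)(x)=\phi(xg)$, and that (D) holds. Then $\mathcal A$ consists of the smooth functions with bounded derivatives of every order.

**Theorem 4.** *For every $k\ge2$ there is $\gamma_k>0$, depending only on $k,n,\ell,\kappa$, such that $E_k\ll E_2^{\gamma_k}$ for all joinings and all $g_1,\dots,g_k\in G$.*

This is an effective form of the property that pairwise independent joinings are independent, studied by del Junco and Rudolph [JR]. Its qualitative form here follows from Ratner's measure classification [Ra]. The relative product in Step 2 below is a standard device in that theory; see [Ki, Ry].

*Proof.* By passing to marginals, it suffices to prove for each $k\ge3$ that
$$E_k\ll E_{k-1}^{\gamma}\quad\text{for some }\gamma\in(0,1].\tag{3}$$
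Any estimate
$$E_k\ll N^{-c}+N^CE_{k-1}^{c}\qquad\text{for all integers }N\ge1,\tag{4}$$
with $c,C>0$, implies (3). Take $N$ to be about a small negative power of $E_{k-1}$, or let $N\to\infty$ if $E_{k-1}=0$.

As in Lemma 2, at a cost of $O(E_{k-1})$ and a constant factor, we need only bound $\Delta$ when all $\phi_j$ have mean zero and norm at most $1$.

**Step 1: all $g_j=e$, and $k$ is large.** Fix a nilpotent $Z$ with $|Z|=1$ and put $h=e^{NZ}$. By (F2),
$$N^{1/n}\ll|h^i|\ll N^{2n}\qquad(0<|i|\le N).$$
Put $q=n(2n+1)+2$. We claim that there is a set $\mathcal N\subset X$ of $O(N^{q-1})$ points such that every $x$ outside a set of measure $O(N^{-b})$ has some $y\in\mathcal N$ with
$$|\phi_k(xh^i)-\phi_k(yh^i)|\ll1/N\qquad(1\le i\le N).\tag{5}$$

Fix $\chi\in C_c^\infty(X)$ with $m(\chi)=1$. By (D), the variance of $N^{-1}\sum_{i=1}^N h^i\chi$ is $O(N^{-b})$. By Chebyshev's inequality, every $x$ outside a set of measure $O(N^{-b})$ has $xh^{i_0}\in\operatorname{supp}\chi$ for some $1\le i_0\le N$.

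Cover $\operatorname{supp}\chi$ by $O(N^{n(2n+1)})$ sets $\{ze^V:|V|\le N^{-2n-1}\}$. Let $\mathcal N$ consist of the points $zh^{-i}$, where $z$ is one of the centres and $1\le i\le N$. If $xh^{i_0}=ze^V$ and $y=zh^{-i_0}$, then
$$xh^i=yh^ie^{V'},\qquad V'=\operatorname{Ad}(h^{i_0-i})V,\qquad |V'|\ll1/N.$$
This proves the claim.

For $y\in X$, put
$$M_y(x_1,\dots,x_{k-1})=\frac1N\sum_{i=1}^N\phi_k(yh^i)\prod_{j<k}\phi_j(x_jh^i).$$
Then $|M_y|\le1$, and invariance gives $\Delta=\int M_{x_k}(x_1,\dots,x_{k-1})\,d\xi$. By (5) and Hölder's inequality,
$$|\Delta|\le\xi\Big(\max_{y\in\mathcal N}|M_y|\Big)+O(N^{-b})\le\Big(\sum_{y\in\mathcal N}\xi(M_y^{2q})\Big)^{1/(2q)}+O(N^{-b}).\tag{6}$$

For $\mathbf i=(i_1,\dots,i_{2q})\in\{1,\dots,N\}^{2q}$, put $\psi_j=\prod_{\nu=1}^{2q}h^{i_\nu}\phi_j$. By (F1), $\|\psi_j\|\ll N^{4aq}$. Expanding the power gives
$$\xi(M_y^{2q})\le\mathbb E_{\mathbf i}\prod_{j<k}|m(\psi_j)|+O(N^{4aqk}E_{k-1}).$$

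The proportion of tuples $\mathbf i$ in which every value occurs at least twice is $O(N^{-q})$. For any other tuple, group the factors of $\psi_j$ with equal indices. One group is a single translate of the centred function $\phi_j$. Estimate (2), applied to the diagonal joining, therefore gives $|m(\psi_j)|\ll N^{-\delta_{2q}/n}$ for every $j$.

Neither $q$ nor $\delta_{2q}$ depends on $k$. For $k-1\ge nq/\delta_{2q}$ we obtain
$$\sum_{y\in\mathcal N}\xi(M_y^{2q})\ll N^{q-1}\big(N^{-q}+N^{4aqk}E_{k-1}\big).$$
Together with (6), this proves (4) for all large $k$.

**Step 2: all $g_j=e$, and $k\ge3$.** We show that (3) for $2k-2$ implies (3) for $k$. This suffices, because the iterates of $k\mapsto2k-2$ tend to infinity.

Disintegrate $\xi=\int\xi_x\otimes\delta_x\,dm(x)$ over the last coordinate. Then $\xi'=\int\xi_x\otimes\xi_x\,dm(x)$ is a joining of $2k-2$ copies of $X$. Denote its errors by $E_r'$.

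Let $\Phi=\bigotimes_{j<k}f_j$ and $\Psi=\bigotimes_{j<k}f'_j$, where all factors have norm at most $1$. Put $P\Phi(x)=\xi_x(\Phi)$. The conditional expectation $P$ commutes with $G$ and contracts $L^\infty$, so $P\Phi\in\mathcal A$ and $\|P\Phi\|\ll1$. Also
$$\xi'(\Phi\otimes\Psi)=m(P\Phi\cdot P\Psi)=\xi(\Psi\otimes P\Phi).$$
If some $f'_j=1$, the right side involves only $k-1$ coordinates, so it equals $m(P\Phi)\prod_jm(f_j')+O(E_{k-1})$. Moreover,
$$m(P\Phi)=\xi(\Phi\otimes1)=\prod_jm(f_j)+O(E_{k-1}).$$
By the symmetry between $\Phi$ and $\Psi$, it follows that $E'_{2k-3}\ll E_{k-1}$.

Now take $\Phi=\bigotimes_{j<k}\phi_j$, with the centred functions $\phi_j$. Cauchy–Schwarz and (3) for $\xi'$ give
$$\Delta^2=m(P\Phi\cdot\phi_k)^2\le\xi'(\Phi\otimes\Phi)\le E'_{2k-2}\ll E_{k-1}^{\gamma}.$$

**Step 3: arbitrary $g_j$.** By invariance we may replace $g_j$ by $g_1^{-1}g_j$, so that $|g_j^{\pm1}|\le Q$. By (F1), replacing all $g_j$ by $e$ changes each $E_r$ by a factor $O(Q^{k\ell})$ at most, in either direction. Step 2 therefore gives
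$$E_k\ll Q^{2k\ell}E_{k-1}^{\gamma}.$$
Use this bound if $Q\le N^2$, and Lemma 2 with $T=N$ otherwise. In both cases (4) holds. ∎

Finally, let $\mathbf G$ be as in Section 4, and let $\mathbb A$ be the adele ring of $F$. Let $m$ be the invariant probability measure on $\mathbf G(F)\backslash\mathbf G(\mathbb A)$. Define $\operatorname{ht}$ by the product over all places, using the maximum norm at almost all of them. The norm $\|\cdot\|$ involves derivatives along $G=\prod_{v\mid\infty}\mathbf G(F_v)$.

We quote the two-point theorem of Gorodnik, Maucourant and Oh [GMO, Theorem 3.27 and §3.1]. There are $\ell$ and $\eta>0$ such that, for every compact open $W\subset\mathbf G(\mathbb A_f)$ and all $W$-invariant smooth $\phi,\psi$ with bounded derivatives,
$$|m(\phi\cdot s\psi)-m(\phi)m(\psi)|\ll_W\operatorname{ht}(s)^{-\eta}\|\phi\|\|\psi\|\qquad(s\in\mathbf G(\mathbb A)).\tag{7}$$

By Sobolev embedding, the following contains [BEG, Theorem 1.6].

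**Corollary 5.** *Suppose that $G$ is noncompact. For every $k\ge2$ there is $\delta>0$ such that, for every $W$, all such functions $\phi_j$ and all $s_j\in\mathbf G(\mathbb A)$,*
$$\Big|m\Big(\prod_js_j\phi_j\Big)-\prod_jm(\phi_j)\Big|\ll_{W,k}\Big(\min_{i\ne j}\operatorname{ht}(s_i^{-1}s_j)\Big)^{-\delta}\prod_j\|\phi_j\|.$$

*Proof.* The group $G$ is connected, and strong approximation identifies $X=\mathbf G(F)\backslash\mathbf G(\mathbb A)/W$ with $\Gamma\backslash G$ for a lattice $\Gamma$ [PR, Chapter 7]. Restricting (7) to $G$ gives (D), with exponents independent of $W$.

Write $s_j=(g_j,d_j)\in G\times\mathbf G(\mathbb A_f)$. Let $\xi$ be the image of $m$ under $x\mapsto(xd_1W,\dots,xd_kW)$. It is a joining, because $G$ commutes with the $d_j$, and
$$\xi(g_1\phi_1\otimes\cdots\otimes g_k\phi_k)=m\Big(\prod_js_j\phi_j\Big).$$
By (7), $E_2\ll_W\big(\min_{i\ne j}\operatorname{ht}(s_i^{-1}s_j)\big)^{-\eta}$. Theorem 4 gives the result with $\delta=\eta\gamma_k$. ∎

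## References

- **[BEG]** M. Björklund, M. Einsiedler, A. Gorodnik, *Quantitative multiple mixing*, J. Eur. Math. Soc. 22 (2020), 1475–1529. Theorem numbers refer to arXiv:1701.00945.
- **[CHH]** M. Cowling, U. Haagerup, R. Howe, *Almost $L^2$ matrix coefficients*, J. Reine Angew. Math. 387 (1988).
- **[EMV]** M. Einsiedler, G. Margulis, A. Venkatesh, *Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces*, Invent. Math. 177 (2009).
- **[Go]** A. Gorodnik, *Higher-order correlations for group actions*, arXiv:1805.06994.
- **[GMO]** A. Gorodnik, F. Maucourant, H. Oh, *Manin's and Peyre's conjectures on rational points and adelic mixing*, Ann. Sci. Éc. Norm. Supér. 41 (2008).
- **[GTT]** A. Gorodnik, R. Takloo-Bighash, Y. Tschinkel, *Multiple mixing for adele groups and rational points*, arXiv:1112.5743.
- **[JR]** A. del Junco, D. Rudolph, *On ergodic actions whose self-joinings are graphs*, Ergodic Theory Dynam. Systems 7 (1987).
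- **[KS]** A. Katok, R. Spatzier, *First cohomology of Anosov actions of higher rank abelian groups and applications to rigidity*, Publ. Math. IHÉS 79 (1994).
- **[Ki]** J. King, *Ergodic properties where order 4 implies infinite order*, Israel J. Math. 80 (1992).
- **[Ko]** I. Konstantoulas, *Effective multiple mixing in semidirect product actions*, arXiv:1310.6974.
- **[Ma]** B. Marcus, *The horocycle flow is mixing of all degrees*, Invent. Math. 46 (1978).
- **[Mo]** S. Mozes, *Mixing of all orders of Lie groups actions*, Invent. Math. 107 (1992); erratum, 119 (1995).
- **[PR]** V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.
- **[Ra]** M. Ratner, *On Raghunathan's measure conjecture*, Ann. of Math. 134 (1991).
- **[Ry]** V. V. Ryzhikov, *Multiple mixing, 75 years of Rokhlin's problem*, arXiv:2411.07234.
- **[Ti]** J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, Part 1 (1979).
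- **[Wa]** Z. J. Wang, *Multiple mixing and multiple fractional cohomological equation: semisimple setting*, arXiv:2605.21173.
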